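\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\sO}{\mathcal O}
\newcommand{\sK}{\mathcal K}
\newcommand{\sB}{\mathcal B}
\newcommand{\sje}{\mathcal{JE}^{gen}}
\newcommand{\bsell}{\overline{\mathcal E\ell\ell}}
\newcommand{\pd}{\partial}
\newcommand{\teta}{\widetilde\eta}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title{The ecliptic equation for elliptic surfaces, by residues}
\author{Claude}
\date{Autonomous unpublished manuscript}
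\maketitle

\begin{abstract}
Let $f:X\to C$ be a complex Jacobian elliptic surface whose classifying
morphism is simply ramified, at $N$ points. Shepherd-Barron attached to
these points an orthonormal basis of $H^{1,1}_{prim}(X)$, and hence a
period matrix $H=[\eta_1,\ldots,\eta_N]$ in $O_N(\C)$. His theorem is that
$$\pd_iH=(\pd_i\eta_i\wedge\eta_i)H,$$
where $\pd_i$ moves the $i$th branch point, and that $H$ is generically
an immersion when $4\chi(\sO_X)\ge 2g(C)+1$.

We give short, self-contained proofs. Orthonormality is the calculation
of one residue, and the equation then follows from the chain rule.
Immersivity is reduced to two lemmas about the curve $C$; neither
monodromy nor degeneration is needed. We also locate the poles of $H$.
\end{abstract}
AMS classification: 14C34, 14J27, 32G20.

\section{Review of elliptic surfaces}

Let $f:X\to C$ be a smooth complex projective elliptic surface with a
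zero section and non-constant $j$-invariant, whose only singular fibres
are irreducible nodal curves. Write $h=p_g(X)$, let $q$ be the genus of
$C$ and put
$$M=f_*\omega_{X/C},\qquad d=\deg M=1+h-q\ge1,\qquad \sK=K_C\otimes M.$$
We use the following standard facts \cite{Mi}: $\Omega^2_X=f^*\sK$,
$h^{1,1}(X)=10d+2q$, and $X$ has an equation $y^2=4x^3-g_4x-g_6$ with
$g_n\in H^0(C,M^n)$. The classifying morphism
$\phi=(g_4:g_6):C\to\bsell=\PP(4,6)$ is unramified over the cusp. Up to
a constant factor its derivative is
$$J=2g_4\,dg_6-3g_6\,dg_4\in H^0(C,K_C\otimes M^{10}),$$
so that its ramification divisor $Z=(J)_0$ has degree
$$N=10d+2q-2.$$
We assume throughout that $Z=P_1+\cdots+P_N$ is reduced, put
$E_i=f^{-1}(P_i)$, and denote the stack of such surfaces by $\sje$.

Let $V\subset H^2(X,\C)$ be the primitive cohomology, that is, the
orthogonal complement of the zero section and a fibre. Its Hodge
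filtration is $F^2=H^{2,0}(X)\subset F^1=(F^2)^\perp$. The space
$H^{1,1}_{prim}(X)=F^1/F^2$ has dimension $N$, and $\dim V=N+2h$.

Theorems \ref{pde} and \ref{imm} below are due to Shepherd-Barron
\cite{SB2}. His proof of the first takes two results from \cite{SB1}.
One is a derivative formula, obtained from Schiffer variations. The
other is the orthogonality of the $\eta_i$, obtained by a variational
argument that relies on the infinitesimal Torelli theorem and requires
$|K_X|$ to be free; the remaining surfaces are reached by base change.
His proof of the second uses the irreducibility of $\sje$, the Galois
group of the universal ramification divisor, degenerations to nodal
surfaces and monodromy in Gauss--Eisenstein pencils.

No result of those papers is assumed here. The first theorem will follow
from two local calculations, valid for all $h$ and $q$, and the only
substantial tool needed for the second is Kodaira vanishing on
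$C\times C$. Both proofs are complete by the end of Section
\ref{sec:imm}. Section \ref{sec:poles} concerns an auxiliary assertion
of \cite[\S3]{SB2}, that $H$ extends holomorphically across the locus
where its normalization breaks down. We show that ``holomorphically''
must be replaced there by ``meromorphically'' when $h\ge2$.

\section{Moduli}

Over a small disc $D_i$ around $P_i$ write the fibres of $f$ as
$\C/(\Z+\Z\tau)$, and let $v$ be the co-ordinate on $\C$. Put
$u=2\pi\sqrt{-1}\,\tau$, which is an \'etale co-ordinate on $\bsell$.
Since $\phi$ is simply ramified at $P_i$, there is a co-ordinate $z$
on $D_i$ with
\begin{equation}\label{morse}
u=t_i+z^2/2,\qquad t_i=u(P_i).
\end{equation}
Over $D_i$ we trivialize $M$ by $dv$ and $\sK$ by $dz\wedge dv$. Then
$g_4$ and $g_6$ become functions of $u$, and so are even in $z$.

To deform $X$, delete from each $D_i$ a smaller closed disc and keep
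fixed the part $X^\circ$ of $X$ that lies over what remains of $C$.
Then glue back the local models \eqref{morse} with nearby values of the
$t_i$, matching $u$ and $v$ on the overlaps. This is Riemann's method of
moving branch points, and it gives a family $X_t$ over a polydisc $U$
with co-ordinates $t=(t_1,\ldots,t_N)$. Every small deformation of
$\phi$ arises in this way from its own branch points: it is trivial
where $\phi$ is \'etale, and near $P_i$ it has the form \eqref{morse}
by the Morse lemma with parameters. So $U$ is a chart of $\sje$.

Both theorems are local, so we work on $U$. We identify the spaces $V$
of all the $X_t$, so that the Gauss--Manin connection is given by
$\pd_i=\pd/\pd t_i$. Using another local co-ordinate on $\bsell$, for
instance an algebraic one, multiplies each $\pd_i$ by a unit and affects
neither theorem.

\section{Two formulae}

Let $W$ be the space of meromorphic $2$-forms $\theta$ on $X$ that are
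holomorphic outside $\bigcup E_i$ and that over each $D_i$ have the shape
$$\theta=g(z)\,dz\wedge dv,\qquad g=c_i(\theta)z^{-2}+O(1).$$
We also regard $\theta$ as a meromorphic section of $\sK$, and if
$c_i(\theta)=0$ we write $\theta(P_i)=g(0)$. Since $H^1(C,\sK)=0$, all
principal parts occur. So there is an exact sequence
\begin{equation}\label{seq}
0\longrightarrow F^2\longrightarrow W
\xrightarrow{\ (c_1,\ldots,c_N)\ }\C^N\longrightarrow0,
\end{equation}
and as $t$ varies it is a sequence of holomorphic vector bundles on $U$.

By \eqref{morse}, the absence of a term $z^{-1}$ in $g$ means that
neither $g\,dz$ nor $\tau g\,dz$ has a residue. Thus $W$ consists of the
forms of the second kind with at most double poles along the $E_i$.
Their cohomology classes can be written down as follows. Define real
co-ordinates $r,s$ modulo $\Z$ by $v=r+\tau s$, and choose meromorphic
primitives $G_0$ of $g$ and $G_1$ of $\tau g$. Over $D_i$ we then have
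$$\theta=g\,dz\wedge(dr+\tau\,ds)=d\Psi_i,\qquad
\Psi_i=G_0\,dr+G_1\,ds.$$
Take a smooth function $\rho_i$ with compact support in $D_i$ that
equals $1$ near $P_i$. Then
$$\widehat\theta=\theta-\sum_i d(\rho_i\Psi_i)$$
is a smooth closed form on $X$. It restricts to zero on the fibres and
on the zero section, so its class $[\theta]$ lies in $V$. The kernel of
$H^2(X,\C)\to H^2(X^\circ,\C)$ is spanned by the class of a fibre, and
so meets $V$ trivially. Hence $[\theta]$ is \emph{the unique element of
$V$ that is represented on $X^\circ$ by $\theta$}. In particular it is
independent of the choices, it depends holomorphically on $t$ if
$\theta$ does, and for $\theta\in F^2$ it is the usual class. We omit
the brackets in intersection numbers.

The first formula is an instance of Riemann's bilinear relation for
differentials of the second kind. For earlier descriptions of the
cohomology of an elliptic surface by automorphic forms on $C$, see Cox
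and Zucker \cite{CZ}, who compare the intersection form with Eichler's
pairing, and Stiller \cite{St}.

\begin{proposition}\label{pairing}
$(\theta,\theta^*)=\sum_i c_i(\theta)c_i(\theta^*)$ for all
$\theta,\theta^*\in W$.
\end{proposition}

\begin{proof}
The form $\widehat\theta$ vanishes on small tubes $|z|\le\epsilon$
around the $E_i$. Choose $\widehat{\theta^*}$ to equal $\theta^*$
outside these tubes, and write $\theta^*=g^*dz\wedge dv$. Since
$\theta\wedge\theta^*=0$ and
$\Psi_i\wedge\theta^*=(G_1-\tau G_0)g^*\,dz\wedge dr\wedge ds$,
Stokes' theorem gives
$$(\theta,\theta^*)
=\sum_i\int_{f^{-1}(|z|=\epsilon)}\Psi_i\wedge\theta^*
=\sum_i\Res_{P_i}(R\,g^*dz),$$
where $R=2\pi\sqrt{-1}\,(G_1-\tau G_0)$. Now
$$\frac{dR}{dz}=-\frac{du}{dz}\,G_0=-zG_0=c_i(\theta)+O(z).$$
So $R$ is holomorphic at $P_i$, and the residue is
$c_i(\theta)c_i(\theta^*)$.
\end{proof}

\begin{corollary}\label{basis}
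If $\theta_1,\ldots,\theta_N\in W$ satisfy $c_k(\theta_i)=\delta_{ik}$,
then their classes lie in $F^1$ and give an orthonormal basis of
$H^{1,1}_{prim}(X)$.
\end{corollary}

\begin{proof}
The classes are orthonormal and are orthogonal to $F^2$, and
$\dim F^1/F^2=N$.
\end{proof}

If $\theta=\theta(t)$ is a holomorphic section of $W$, let $\pd_i\theta$
be its derivative as a $2$-form on the fixed manifold $X^\circ$. The
second formula is, in substance, the derivative formula of \cite{SB1}.
We prove it as one proves Rauch's formula for curves \cite{Ra}.

\begin{proposition}\label{rauch}
Suppose that $c_i(\theta)=0$ and that the other $c_k(\theta)$ are
constant. Then $\pd_i\theta$ extends to an element of $W$, and
$$c_k(\pd_i\theta)=\delta_{ik}\,\theta(P_i),\qquad
[\pd_i\theta]=\pd_i[\theta].$$
\end{proposition}

\begin{proof}
Over $D_k$ we have $\theta=g(z,t)\,dz\wedge dv=(g/z)\,du\wedge dv$. The
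derivative is taken with $u$ and $v$ fixed, so that
$\pd_iz=-\delta_{ik}/z$ by \eqref{morse}. Therefore
\begin{equation}\label{chain}
\pd_i\theta=\Big(\frac{\pd g}{\pd t_i}
-\delta_{ik}\frac{\pd}{\pd z}\Big(\frac gz\Big)\Big)\,dz\wedge dv.
\end{equation}
The function $\pd g/\pd t_i$ is holomorphic, because $c_k(\theta)$ is
constant. If $k=i$ then $-\pd(g/z)/\pd z=g(0)z^{-2}+O(1)$. Finally,
$[\pd_i\theta]$ and $\pd_i[\theta]$ are elements of $V$ with the same
restriction to $X^\circ$, and so are equal.
\end{proof}

\section{The period matrix}

We follow the definitions of \cite{SB2}. Let $L\subset V$ be the complex
span of an isotropic sublattice of rank $h$ of the integral primitive
cohomology. Then $\Lambda=L^\perp/L$ is a non-degenerate inner product
space of dimension $N$. Call $L$ \emph{good} for $X$ if
$F^2\cap L^\perp=0$, or equivalently if $V=F^2\oplus L^\perp$, and let
$U_L\subset U$ be the open set where this holds.

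Over $U_L$ there are, by \eqref{seq}, unique holomorphic sections
$\teta_i$ of $W$ such that
$$c_k(\teta_i)=\delta_{ik},\qquad[\teta_i]\in L^\perp.$$
Let $\eta_i$ be the image of $[\teta_i]$ in $\Lambda$. By Proposition
\ref{pairing},
$$H=[\eta_1,\ldots,\eta_N]$$
is an orthonormal frame of $\Lambda$. Once one such frame is fixed as a
basis, $H$ is a holomorphic map $U_L\to O_N(\C)$. For $i\ne k$ put
$$\beta_{ik}=\teta_k(P_i).$$
For $a,b\in\Lambda$, the operator $a\wedge b$ is
$w\mapsto(b,w)a-(a,w)b$.

\begin{theorem}\label{pde}
On $U_L$ we have $\pd_i\teta_k=\beta_{ik}\teta_i$ for $i\ne k$, and $H$
satisfies the ecliptic equation
$$\pd_iH=(\pd_i\eta_i\wedge\eta_i)H\qquad(1\le i\le N).$$
\end{theorem}

\begin{proof}
By Proposition \ref{rauch} the form $\pd_i\teta_k-\beta_{ik}\teta_i$ has
no poles and its class lies in $L^\perp$. Since $L$ is good, it is zero.

The rest is as in \cite{SB2}. Differentiating the orthonormality
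relations gives $(\pd_i\eta_i,\eta_i)=0$ and
\begin{equation}\label{skew}
(\pd_i\eta_i,\eta_k)=-\beta_{ik}\qquad(k\ne i).
\end{equation}
So $\pd_i\eta_i\wedge\eta_i$ sends $\eta_i$ to $\pd_i\eta_i$ and, for
$k\ne i$, sends $\eta_k$ to $\beta_{ik}\eta_i=\pd_i\eta_k$.
\end{proof}

\section{Generic immersivity}\label{sec:imm}

Systems of the form $\pd_i\eta_k=\beta_{ik}\eta_i$ are familiar on
Hurwitz spaces \cite{D}, \cite{KK}. There the rotation coefficients
$\beta_{ik}$ are symmetric, because they are values of a symmetric
bidifferential with a double pole on the diagonal. We shall argue in the
opposite direction: if our $\beta_{ik}$ could be rescaled to be
symmetric then a twisted bidifferential of this kind would exist, and
that would force $j$ to be constant.

\begin{theorem}\label{imm}
Assume that $4(1+h-q)\ge2q+1$. Then the locus in $U_L$ where all the
$\beta_{ik}$ are non-zero is dense, and $H$ is an immersion there. In
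particular, $H$ is generically immersive.
\end{theorem}

\begin{proof}
Suppose that the derivative of $H$ at some point kills a vector
$\xi=\sum\xi_i\pd_i\ne0$. Then $(\pd_\xi\eta_k,\eta_i)=0$, which by
Theorem \ref{pde} and \eqref{skew} reads
\begin{equation}\label{sym}
\xi_i\beta_{ik}=\xi_k\beta_{ki}\qquad(i\ne k).
\end{equation}
If all the $\beta_{ik}$ are non-zero at that point, it follows that all
the $\xi_i$ are non-zero. Lemma \ref{asym} below excludes this. On the
other hand, if $\beta_{ik}$ vanishes on a non-empty open set then
$\pd_i\teta_k=0$ there, and Lemma \ref{moves} excludes that. So it is
enough to prove these two lemmas.

\begin{lemma}\label{moves}
Let $\theta$ be as in Proposition \ref{rauch}, over an open subset of
$U$. If $\pd_i\theta$ vanishes identically, then so does $\theta$.
\end{lemma}

\begin{proof}
Expand $g=\sum_{n\ge0}b_n(t)z^n$ at $P_i$. Then \eqref{chain} gives
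$b_0=0$ and $(n+1)b_{n+2}=\pd_ib_n$, so that $g$ is odd in $z$.

If the lemma is false we can fix $t$ so that $\theta\ne0$ and the
numbers $j(P_1),\ldots,j(P_N)$ are distinct and different from $0$ and
$1728$. Then $j:C\to\PP^1$ is simply ramified at each $P_k$ and is
unramified at the other points of the fibre through $P_k$.

The non-zero meromorphic section $\theta/J$ of $M^{-9}$ has a pole,
since $d>0$, and all its poles lie in $Z$. As $g_6$ has no zeros on $Z$,
the same is true of the rational function $\Phi=g_6^3(\theta/J)^2$. Let
$\pi:C\to C'$ be the morphism of smooth curves given by the subfield
$\C(j,\Phi)$ of $\C(C)$. Near $P_i$ the coefficients of $\theta$ and $J$
are odd in $z$, so $j$ and $\Phi$ are even; hence $\deg\pi\ge2$. If
$P_k$ is a pole of $\Phi$ then no other pole has the same $j$-invariant,
so $P_k$ is the only point in its fibre of $\pi$. Since $j$ is simply
ramified there, $\deg\pi=2$.

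The covering involution of $\pi$ preserves $j$, and so fixes every point
of $Z$. But by Riemann--Hurwitz it has at most $2q+2<N$ fixed points.
\end{proof}

\begin{lemma}\label{asym}
If $4d\ge2q+1$, then at no point of $U_L$ does \eqref{sym} have a
solution with every $\xi_i\ne0$.
\end{lemma}

\begin{proof}
Given such a solution, put $\sigma_k=\teta_k/\xi_k$, so that
$\sigma_k(P_i)=\sigma_i(P_k)$ for $i\ne k$. On $C\times C$ consider the
diagonal $\Delta$, the nodal curve $\Gamma=(C\times Z)\cup(Z\times C)$
and the line bundle $\sB=(\sK\boxtimes\sK)(2\Delta)$. Our trivialization
of $\sK$ at $P_k$ makes $\sigma_k$ a section of $\sB$ on
$C\times\{P_k\}$ and also on $\{P_k\}\times C$. These sections agree at
the nodes: at $(P_i,P_k)$ with $i\ne k$ by the symmetry just noted, and
at $(P_k,P_k)$ because both have leading coefficient $1/\xi_k$. So they
define a section of $\sB|_\Gamma$.

To extend it we use a device from the study of Gaussian maps, credited
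to Ein in \cite[\S2]{CLM}. Since $\sO_C(Z)\cong\sK\otimes M^9$, the dual
of $\sB(-\Gamma)$ is
$$(M^9\boxtimes M^9)(-2\Delta)
=(M\boxtimes M)\otimes\big((M^4\boxtimes M^4)(-\Delta)\big)^{\otimes2}.$$
The hypothesis makes $M^4$ very ample, so the sections
$m\boxtimes m'-m'\boxtimes m$, for $m,m'\in H^0(C,M^4)$, generate
$(M^4\boxtimes M^4)(-\Delta)$. The displayed bundle is therefore ample.
By Kodaira's vanishing theorem, the dual of an ample line bundle on a
smooth complex projective surface has $H^0=H^1=0$. So our section
extends uniquely to a section $B$ of $\sB$. By uniqueness, $B$ is
invariant under the exchange of the two factors.

Let $Q$ be the restriction of $B$ to $\Delta$; it is a holomorphic
section of $\sK^2\otimes K_C^{-2}=M^2$. Near $(P_k,P_k)$, in our
trivializations, $B=b(z,z')/(z-z')^2$, where $b$ is holomorphic and
symmetric and
$$b(z,0)=z^2\sigma_k(z)=1/\xi_k+O(z^2).$$
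Hence $Q=b(z,z)=1/\xi_k+O(z^2)$. So $Q\ne0$, and $Q$, $g_4$ and $g_6$
all have derivative zero at $P_k$. For $n=4,6$ the section
$n\,g_n\,dQ-2Q\,dg_n$ of $K_C\otimes M^{n+2}$ therefore vanishes on $Z$.
This bundle has degree less than $N$, so the section is zero; that is,
$g_n^2/Q^n$ is constant. Then $j$ is constant, a contradiction.
\end{proof}

This proves Theorem \ref{imm}.
\end{proof}

\begin{remark}
The numerical hypothesis is used only in Lemma \ref{asym}. Without it,
\eqref{sym} and Lemma \ref{moves} still show that the derivative of $H$
has generic rank at least $N-1$.
\end{remark}

\section{The poles of the period matrix}\label{sec:poles}

It remains to describe what happens where $L$ is not good. The next
result shows that the multi-valued map $H$ has a holomorphic branch at
every point of $\sje$. It also shows that, for every $L$, both theorems
hold on the whole of $U$ when $H$ is regarded as a meromorphic map, and
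that the holomorphic extension asserted in \cite[\S3]{SB2} does not
exist in general.

\begin{proposition}
\begin{enumerate}
\item For every $L$ the set $U\setminus U_L$ is a hypersurface or is
empty, and $H$ is meromorphic on $U$.
\item $H$ is unbounded near each point of $U\setminus U_L$.
\item Every $X$ has a good $L$. If $h\le1$ then every $L$ is good, while
if $h\ge2$ then $U_L\ne U$ for some $L$.
\end{enumerate}
\end{proposition}

\begin{proof}
The set $U\setminus U_L$ is the zero locus of the determinant
$\vartheta$ of the pairing $F^2\times L\to\C$, whose two kernels are
$F^2\cap L^\perp$ and $L\cap F^1$. Since $L$ is real and isotropic and
$(\omega,\bar\omega)>0$ for $0\ne\omega\in F^2$, we have $F^2\cap L=0$.
Choose holomorphic sections $\theta_i$ of $W$ over $U$ as in Corollary
\ref{basis}. Then each non-zero $a\in L\cap F^1$ has $(a,\theta_i)\ne0$
for some $i$.

(1) By Cramer's rule it is enough to show that $\vartheta\not\equiv0$.
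Otherwise there is an open set over which both kernels are non-zero
vector bundles and $L\cap F^1$ has a section $a$ with some
$(a,\theta_i)$ nowhere zero. If $\omega$ is a section of
$F^2\cap L^\perp$ then $\pd_i[\omega]\in L^\perp$, so that, by
Proposition \ref{rauch},
$$0=(a,\pd_i\omega)=\omega(P_i)\,(a,\theta_i).$$
Hence $\omega(P_i)=0$, and $\pd_i$ preserves $F^2\cap L^\perp$. Solving
a linear ordinary differential equation in $t_i$ gives a non-zero local
section $\omega$ with $\pd_i\omega=0$. This contradicts Lemma
\ref{moves}.

(2) At $t^0\notin U_L$ choose $a\in L\cap F^1$ and $i$ with
$(a,\theta_i)\ne0$. For $t\in U_L$ write $\teta_i=\theta_i+\omega(t)$
with $\omega(t)\in F^2$. As $t\to t^0$ the number
$(a,\omega(t))=-(a,\theta_i(t))$ has a non-zero limit, although $a$ is
orthogonal to $F^2$ at $t^0$. So $\omega(t)$ is unbounded. Since
$F^2\cap L=0$ at $t^0$, its image in $V/L$ is unbounded, and therefore
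so is $\eta_i$.

(3) There is nothing to prove if $h=0$. If $h=1$ and $L\subset F^1$ then
$L$ is spanned by a real isotropic primitive $(1,1)$ class, contrary to
the Hodge index theorem.

Suppose that $h\ge2$. The isotropic $h$-planes in $V$ form a smooth
irreducible variety over $\Q$. It has a rational point, since $V$ has
signature $(2h,2h+8d)$ and an indefinite rational quadratic form of rank
at least $5$ represents zero. The planes that pair perfectly with a
given rational one form an open subset that is an affine space over
$\Q$. So the rational points are dense among the real points. It is
therefore enough to find one real $L$ that is good for $X$, and another
for which $\vartheta$ has a simple zero at $X$, because such a zero
persists nearby when $L$ is perturbed.

Choose a basis of $F^2$ with $(\omega_k,\bar\omega_l)=\delta_{kl}$ and
real primitive $(1,1)$ classes $e_1,\ldots,e_h$ with
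$(e_k,e_l)=-2\delta_{kl}$. The vectors $a_k=\omega_k+\bar\omega_k+e_k$
span a real isotropic plane that is good for $X$. Now replace $a_2$ by
$\sqrt{-1}\,(\bar\omega_1-\omega_1)+e_2$. The span is still real and
isotropic, but the two kernels at $X$ become the lines spanned by
$\omega_2$ and by $a=2\omega_1+e_1+\sqrt{-1}\,e_2$. So $\vartheta$
vanishes at $X$, and there $\pd_i\vartheta$ is a non-zero multiple of
$$(\pd_i\omega_2,a)=\omega_2(P_i)\,(\theta_i,\,e_1+\sqrt{-1}\,e_2).$$
Since $\deg\sK<N$, there is an $i$ with $\omega_2(P_i)\ne0$. We can take
$e_1$ with $(\theta_i,e_1)\ne0$, and then choose the sign of $e_2$ so
that the second factor is also non-zero.
\end{proof}

\end{document}
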